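\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{{}^{\mathrm t}\!}

\begin{document}
\title[Euler's series and $p$-adic $E$-functions]{On the values of Euler's factorial series and of $p$-adic $E$-functions at most rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and $\varepsilon>0$. We show that for all but $O(X^{\varepsilon})$ integers $1\leqslant x\leqslant X$, the $p$-adic number $\sum_{n\geqslant0}n!\,x^n$ is not a fraction with numerator and denominator at most $\exp\exp(X^{\varepsilon})$ in absolute value. With $O(X^{2\varepsilon})$ exceptions, we also bound from below its distance to every such fraction. Similar results hold for linear forms in values of $p$-adic Bessel functions of any rank, and for hypergeometric functions with irrational parameters.

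Earlier bounds at a fixed prime require $x$ to be very small $p$-adically and reach only singly exponential heights. The proof uses one interpolation determinant for many points, built on a symmetric power of the dual differential system. It does not prove the irrationality of any of these values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euler's factorial series
\[ \mathcal E(z)=\sum_{n=0}^{\infty}n!\,z^n \]
converges in $\mathbb Q_p$ at every $p$-adic integer. Whether $\mathcal E(1)$ is irrational in $\mathbb Q_p$ is an old question, recorded by Schikhof \cite{Sc84} (see also Murty and Sumner \cite{MS04}). It belongs to a larger problem: no $p$-adic analogue of the Siegel--Shidlovskii theorem \cite{Sh89} is known. The reason is that the Pad\'e approximants have factorial height, while at one finite place they converge only geometrically.

Two kinds of partial results are available. The first kind uses many primes together. Bertrand, Chirskii and Yebbou \cite{BCY04} proved that a nonzero integral linear form in $1$ and $\mathcal E(1)$ is nonzero in $\mathbb Q_p$ for some prime $p$ in an explicit range. Matala-aho and Zudilin \cite{MZ18} obtained results of this type for suitable subsets of the primes. Here the prime depends on the form. The second kind fixes $p$ and takes a point very close to $0$. Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a \cite{EMS23} bounded $|b\,\mathcal E(x)-a|_p$ from below for $x=\pm p^k$, in a range where $\log\max(|a|,|b|)$ is at most a power of $|x|$.

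We are not able to settle the irrationality question. What we prove is a result at a fixed prime which applies to almost all points, whether small or not, and to exponentially larger logarithmic heights. For a reduced fraction we write $\mathsf H(a/b)=\max(|a|,|b|)$.

\begin{theorem}\label{EulerThm}
For every prime $p$ there is a constant $C=C(p)$ with the following property. Let $X\geqslant 8$ and $Y\geqslant\log X$, and consider the rational numbers $x\in\mathbb Z_p$ with $\mathsf H(x)\leqslant X$.
\begin{enumerate}
\item For all but at most $CY$ of them, $\mathcal E(x)\in\mathbb Q_p$ is not a rational number $a/b$ with $\mathsf H(a/b)\leqslant\exp\exp Y$.
\item For all but at most $CY^2$ of them, every reduced fraction $a/b$ with $\mathsf H(a/b)\leqslant\exp\exp Y$ satisfies
\[ |b\,\mathcal E(x)-a|_p>\max\Big(\mathsf H(a/b),\,e^{(\log X)^4}\Big)^{-C\log X}. \]
\end{enumerate}
\end{theorem}

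Theorem \ref{EulerThm} is a case of a result on linear differential systems, in which nothing is assumed about the arithmetic of the Taylor coefficients. Let $\mathbf C$ be $\mathbb C$ or $\mathbb C_p$, with its usual absolute value $|\cdot|$, and let $\|\cdot\|$ be the maximum norm on $\mathbf C^m$. Let $K\subset\mathbf C$ be a number field, let $m\geqslant2$, and consider a system
\begin{equation}\label{system}
b(z)F'=A(z)F,\qquad A\in M_m(\mathcal O_K[z]),\quad b\in\mathcal O_K[z]\setminus\{0\}.
\end{equation}
For $x\in K$ with $b(x)\neq0$ and $\xi\in K^m\setminus\{0\}$, let $\lambda_{x,\xi}\in K[[z-x]]^m$ be the solution of the dual system
\begin{equation}\label{dual}
b(z)\lambda'=-\tr A(z)\lambda,\qquad \lambda(x)=\xi.
\end{equation}
We call the pair $(x,\xi)$ \emph{generic} if no nonzero homogeneous polynomial over $K(z)$ vanishes at $\lambda_{x,\xi}$. If the differential Galois group of \eqref{system} contains $\mathrm{SL}_m$ or $\mathrm{Sp}_m$, then every pair is generic. Indeed, the transcendence degree of a solution vector is the dimension of its Galois orbit, and these groups act transitively on nonzero vectors.

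We denote by $\hgt(\xi)$ the absolute logarithmic Weil height of the projective point $\xi$, we put $\hgt(x)=\hgt(1,x)$, and we write $\langle\xi,F\rangle=\sum_l\xi_lF_l$.

\begin{theorem}\label{MainThm}
Let $F\in\mathbf C[[z]]^m$ be a solution of \eqref{system} which converges on the disc $|z|<R_0$, and whose components have no common zero there. Fix $0<r<R_0$. There is a constant $C_0$, depending only on these data, such that the following holds for all real $h\geqslant2$ and $H\geqslant h^{2m}$. There are at most
\[ C_0\,h^{m-2}(h+\log H) \]
points $x\in K$ with $|x|\leqslant r$ and $\hgt(x)\leqslant h$ that belong to a generic pair $(x,\xi)$ with
\begin{equation}\label{small}
\hgt(\xi)\leqslant H,\qquad |\langle\xi,F(x)\rangle|\leqslant e^{-C_0hH}\|\xi\|.
\end{equation}
\end{theorem}

Note that $H$ bounds a logarithmic height, so the count is doubly logarithmic in the size of the coefficients of the linear form. We record two more cases. For $m=2$, the function in the first one is the Bessel function $I_0(2\sqrt z)$.

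\begin{theorem}\label{BesselThm}
Put $\theta=z\,\frac{d}{dz}$, and let $f$ be one of the following functions:
\begin{enumerate}
\item $f(z)=\sum_{n\geqslant0}z^n/n!^m$, with $m\geqslant2$, $\mathbf C=\mathbb C_p$ and $r<p^{-m/(p-1)}$;
\item $f(z)={}_2F_1(\alpha,\alpha;1;z)$, with $\alpha\in K\setminus\mathbb Q$, $m=2$, $\mathbf C=\mathbb C$ and $r<1$.
\end{enumerate}
For $h,H\geqslant2$, there are $O\big(h^{m-2}(h+\log H)\big)$ points $x\in K^{\times}$ with $|x|\leqslant r$ and $\hgt(x)\leqslant h$ at which the values of $f,\theta f,\ldots,\theta^{m-1}f$ satisfy a nontrivial $K$-linear relation of logarithmic height at most $H$. The implied constant depends only on $f$, $K\subset\mathbf C$ and $r$.
\end{theorem}

The proof rests on a simple observation. If $\langle\xi,F(x)\rangle=0$, then $\lambda_{x,\xi}$ has algebraic Taylor coefficients and lies in the analytic hyperplane orthogonal to $F$, and this hyperplane is the same for all $x$. A hyperplane accounts for only a small part of a high symmetric power, so many such points produce a very small determinant. The tools are classical. We use interpolation determinants as in Bombieri and Pila \cite{BP89} and Laurent \cite{La91}, and we play many points against their heights as in the Schneider--Lang method. The zero estimate is a version of Shidlovskii's lemma at several points (compare Bertrand and Beukers \cite{BB85}). Symmetric powers restricted to the hyperplane orthogonal to a solution appear in the graded Pad\'e approximations of Chudnovsky \cite{Ch84}.

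The paper is organized as follows. In Section \ref{Aux} we prove the zero estimate and define a nonzero determinant. Section \ref{Ari} gives a lower bound for it, and Section \ref{Ana} gives an upper bound. The three theorems are proved in Section \ref{Proofs}. In Section \ref{Remarks} we explain why the method stops short of irrationality.

\section{Auxiliary functions and determinants}\label{Aux}

Until the end of the proof of Theorem \ref{MainThm}, the letters $C,C_1,c$ denote positive constants depending only on $K\subset\mathbf C$, on the system \eqref{system}, on $F$, and on $r,R_0$. The value of $C$ may change from line to line. We fix an integer $d\geqslant1$ which bounds the degrees of $b$ and of the entries of $A$.

Let $h,H\geqslant2$. Let $(x_1,\xi_1),\ldots,(x_D,\xi_D)$ be generic pairs such that the $x_i$ are distinct and
\[ |x_i|\leqslant r,\qquad \hgt(x_i)\leqslant h,\qquad \hgt(\xi_i)\leqslant H. \]
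We write $\lambda_i=\lambda_{x_i,\xi_i}$. Let $L,N,T$ be positive integers, and put
\[ \mu=\binom{L+m-1}{m-1},\qquad \nu=\binom{L+m-2}{m-2},\qquad M=\mu N. \]
Thus $\mu$ is the number of monomials $X^{\kappa}=X_1^{\kappa_1}\cdots X_m^{\kappa_m}$ of degree $|\kappa|=L$, and $\nu$ is the number of those with $\kappa_1=0$. We have
\begin{equation}\label{ratio}
\frac{NL}{m}\leqslant\frac M\nu=N\,\frac{L+m-1}{m-1}\leqslant2NL.
\end{equation}

\begin{lemma}[zero estimate]\label{ZeroLemma}
Let $\Phi\in K[z][X_1,\ldots,X_m]$ be nonzero, homogeneous of degree $L$ in $X$, and of degree less than $N$ in $z$. If $\ord_{x_i}\Phi(z,\lambda_i(z))\geqslant T$ for $1\leqslant i\leqslant D$, then
\[ DT\leqslant\mu N+\mu^2(D+d). \]
\end{lemma}

\begin{proof}
The derivation
\[ \partial=b(z)\frac{\partial}{\partial z}-\sum_{l=1}^m\big(\tr A(z)X\big)_l\frac{\partial}{\partial X_l} \]
preserves forms of degree $L$ and raises the degree in $z$ by at most $d$. By \eqref{dual}, for every such form $\Psi$ we have
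\begin{equation}\label{chain}
(\partial\Psi)(z,\lambda_i(z))=b(z)\frac{d}{dz}\Psi(z,\lambda_i(z)).
\end{equation}
Let $S$ be the $K(z)$-span of all the $\partial^k\Phi$, and let $s\leqslant\mu$ be its dimension. Then $\Phi,\partial\Phi,\ldots,\partial^{s-1}\Phi$ is a basis of $S$. The $s\times\mu$ matrix of the coefficients of these forms has a nonzero $s\times s$ minor $W\in K[z]$, and $\deg W\leqslant sN+s^2d$.

Fix $i$, and let $O$ be the local ring of $K[z]$ at $x_i$. The elements of $S$ with coefficients in $O$ form a free $O$-module of rank $s$ which is stable under $\partial$. Let $\Psi_1,\ldots,\Psi_s$ be a basis, and let $\psi$ be the column vector with entries $\Psi_l(z,\lambda_i(z))$. Since $b$ is a unit in $O$, equation \eqref{chain} shows that $\psi'=B\psi$ for some $B\in M_s(O)$. By genericity $\psi\neq0$. By the uniqueness of solutions at an ordinary point, $\psi(x_i)\neq0$.

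Write $\partial^{k-1}\Phi=\sum_lG_{kl}\Psi_l$ for $1\leqslant k\leqslant s$, with $G\in M_s(O)$. By \eqref{chain}, every entry of $G\psi$ has order at least $T-s+1$ at $x_i$. Multiplying by the adjugate of $G$, we get $\ord_{x_i}\det G\geqslant T-s+1$. As $W$ is a multiple of $\det G$ in $O$, the same bound holds for $\ord_{x_i}W$. Summing over $i$ gives $D(T-\mu)\leqslant\deg W\leqslant\mu N+\mu^2d$, and the lemma follows.
\end{proof}

From now on we assume that
\begin{equation}\label{enough}
DT>\mu N+\mu^2(D+d).
\end{equation}
For a power series $g$ in $u$, let $[u^k]g$ be the coefficient of $u^k$. Consider the matrix with entries
\begin{equation}\label{entries}
[u^k]\Big((x_i+u)^j\lambda_i(x_i+u)^{\kappa}\Big)\in K.
\end{equation}
Its rows are indexed by $(i,k)$ with $1\leqslant i\leqslant D$ and $0\leqslant k<T$. Its $M$ columns are indexed by $(j,\kappa)$ with $0\leqslant j<N$ and $|\kappa|=L$. By Lemma \ref{ZeroLemma} and \eqref{enough}, the columns are linearly independent.

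\begin{definition}
We fix a nonzero $M\times M$ minor $\Delta$ of the matrix \eqref{entries}, and denote by $\mathcal R$ the set of its row indices.
\end{definition}

\section{Arithmetic lemmas}\label{Ari}

For a place $w$ of $K$, let $|\cdot|_w$ extend the usual absolute value of $\mathbb Q$ at that place. Let $\|\cdot\|_w$ be the corresponding maximum norm, and put $n_w=[K_w:\mathbb Q_w]/[K:\mathbb Q]$. Then $\hgt(\xi)=\sum_wn_w\log\|\xi\|_w$. We denote by $v$ the place given by $K\subset\mathbf C$.

\begin{proposition}\label{JetProp}
There are real numbers $\beta_{i,w}\geqslant1$, equal to $1$ for almost all $w$, such that
\begin{equation}\label{jet}
\big|[u^k]\lambda_i(x_i+u)^{\kappa}\big|_w\leqslant\|\xi_i\|_w^{|\kappa|}\,\beta_{i,w}\qquad(k<T,\ |\kappa|\leqslant L)
\end{equation}
and
\begin{equation}\label{betasum}
\sum_wn_w\log\beta_{i,w}\leqslant C(L+Th+T\log T).
\end{equation}
\end{proposition}

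\begin{proof}
We have $b^k\lambda_i^{(k)}=A_k\lambda_i$, where $A_0$ is the identity matrix and
\[ A_{k+1}=bA_k'-kb'A_k-A_k\,\tr A. \]
The entries of $A_k$ lie in $\mathcal O_K[z]$ and have degree at most $dk$. By induction, at each infinite place the sum of the absolute values of their coefficients is at most $C^kk!$. Put
\[ \gamma_{i,w}=\max\left(1,\frac{\max(1,|x_i|_w)^d}{|b(x_i)|_w}\right). \]
Then $\sum_wn_w\log\gamma_{i,w}\leqslant d\,\hgt(x_i)+\hgt(b(x_i))\leqslant Ch$.

If $w$ is finite, then $\|\lambda_i^{(k)}(x_i)\|_w\leqslant\|\xi_i\|_w\gamma_{i,w}^k$. By the Leibniz rule, \eqref{jet} holds with $\beta_{i,w}=|T!|_w^{-1}\gamma_{i,w}^T$. If $w$ is infinite, then $\|\lambda_i^{(k)}(x_i)/k!\|_w\leqslant\|\xi_i\|_w(C\gamma_{i,w})^k$. The coefficient in \eqref{jet} is a sum of at most $2^{k+L}$ products of such coefficients, so we may take $\beta_{i,w}=C^{L+T}\gamma_{i,w}^T$. Finally $\sum_{w\nmid\infty}n_w\log|T!|_w^{-1}=\log T!$, which gives \eqref{betasum}.
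\end{proof}

Both bounds for $\Delta$ will be stated relative to the quantity
\[ \Pi=\prod_{(i,k)\in\mathcal R}\|\xi_i\|^L\beta_{i,v}. \]

\begin{lemma}[arithmetic lemma]\label{LemmaAri}
We have
\[ \log\frac{|\Delta|}{\Pi}\geqslant-CM\big(Nh+LH+Th+T\log T+\log M\big). \]
\end{lemma}

\begin{proof}
Put $\epsilon_w=1$ for finite $w$ and $\epsilon_w=2^NM$ for infinite $w$, and let
\[ \Pi_w=\prod_{(i,k)\in\mathcal R}\epsilon_w\max(1,|x_i|_w)^N\|\xi_i\|_w^L\,\beta_{i,w}. \]
By \eqref{entries} and \eqref{jet}, we have $|\Delta|_w\leqslant\Pi_w$ for every $w$. Since $\Delta\neq0$, the product formula gives
\[ n_v\log\frac{|\Delta|_v}{\Pi_v}\geqslant\sum_wn_w\log\frac{|\Delta|_w}{\Pi_w}=-\sum_wn_w\log\Pi_w. \]
By \eqref{betasum}, the last sum is at most $CM(Nh+LH+Th+T\log T+\log M)$. It remains to note that $\Pi\leqslant\Pi_v$ and $n_v\geqslant1/[K:\mathbb Q]$.
\end{proof}

\section{Analysis lemmas}\label{Ana}

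Choose $r<r_1<R<R_0$ with $R\in|\mathbf C^{\times}|$, and put $\rho=r_1/R<1$. If $\mathbf C=\mathbb C$, let $\mathcal A$ be the ring of functions holomorphic near the closed disc $|z|\leqslant R$, with the norm $\|g\|_R=\sum_n|g_n|R^n$. If $\mathbf C=\mathbb C_p$, let $\mathcal A$ be the ring of power series converging on $|z|\leqslant R$, with the norm $\|g\|_R=\max_n|g_n|R^n$. In both cases the norm is submultiplicative, and $\mathcal A$ is a principal ideal domain whose maximal ideals correspond to the points of the disc.

The components of $F$ have no common zero, so they generate the unit ideal of $\mathcal A$. Hence we can fix a matrix
\[ U\in\mathrm{GL}_m(\mathcal A)\qquad\text{with}\qquad UF=\tr\,(1,0,\ldots,0). \]
Define $\sigma_i\in\mathbf C[[z-x_i]]^m$ by $\lambda_i=\tr\,U\sigma_i$. The first component of $\sigma_i$ is $\langle\lambda_i,F\rangle$. By \eqref{system} and \eqref{dual} this is constant, equal to $\langle\xi_i,F(x_i)\rangle$.

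We will also use the estimate
\begin{equation}\label{monomial}
\big|[u^k](x_i+u)^n\big|\leqslant\binom nk r^{n-k}\leqslant r_1^n(r_1-r)^{-k},
\end{equation}
which holds in both cases. It implies $|[u^k]g(x_i+u)|\leqslant C^k\|g\|_R$ for $g\in\mathcal A$.

\begin{proposition}\label{SigmaProp}
Suppose that $|\langle\xi_i,F(x_i)\rangle|\leqslant\eta\|\xi_i\|$ with $0<\eta\leqslant1$. Then, for $n\geqslant0$, $k<T$ and $|\kappa|=L$,
\[ \Big|[u^k]\big((x_i+u)^n\sigma_i(x_i+u)^{\kappa}\big)\Big|\leqslant C^{L+T}\,r_1^n\,\eta^{\kappa_1}\,\|\xi_i\|^L\beta_{i,v}. \]
\end{proposition}

\begin{proof}
The first component of $\sigma_i$ contributes a constant factor of absolute value at most $(\eta\|\xi_i\|)^{\kappa_1}$. Since $\sigma_i=\tr\,U^{-1}\lambda_i$, the product of the remaining factors is a sum of at most $m^L$ terms $g\,\lambda_i^{\kappa'}$, where $|\kappa'|=L-\kappa_1$, $g\in\mathcal A$ and $\|g\|_R\leqslant C^L$. Now apply \eqref{jet} at the place $v$, together with \eqref{monomial}.
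\end{proof}

\begin{lemma}[analysis lemma]\label{LemmaAna}
Suppose that $M\geqslant4\nu$ and
\begin{equation}\label{close}
|\langle\xi_i,F(x_i)\rangle|\leqslant\rho^{M/\nu}\|\xi_i\|\qquad(1\leqslant i\leqslant D).
\end{equation}
Then
\[ \log\frac{|\Delta|}{\Pi}\leqslant-c\,\frac{M^2}{\nu}+CM(N+L+T+\log M). \]
\end{lemma}

\begin{proof}
For each column index $(j,\kappa)$ we expand
\[ z^j\big(\tr\,U(z)X\big)^{\kappa}=\sum_{n\geqslant0}\ \sum_{|\tau|=L}Q_{(n,\tau),(j,\kappa)}\,z^nX^{\tau}. \]
By submultiplicativity of $\|\cdot\|_R$, we have $|Q_{(n,\tau),(j,\kappa)}|\leqslant C^{N+L}R^{-n}$. Put
\[ P_{(i,k),(n,\tau)}=[u^k]\big((x_i+u)^n\sigma_i(x_i+u)^{\tau}\big),\qquad(i,k)\in\mathcal R. \]
Substituting $X=\sigma_i(z)$, we see that $\Delta=\det(PQ)$. The sums in this matrix product converge absolutely by Proposition \ref{SigmaProp}, since $\rho<1$.

Give the index $(n,\tau)$ the weight $n+\tau_1M/\nu$. For a finite set $\mathcal S$ of indices, let $\omega(\mathcal S)$ be the sum of the weights. We apply the Cauchy--Binet formula, and Proposition \ref{SigmaProp} with $\eta=\rho^{M/\nu}$. This gives
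\begin{equation}\label{CB}
|\Delta|\leqslant M!^2\,C^{M(N+L+T)}\,\Pi\sum_{|\mathcal S|=M}\rho^{\omega(\mathcal S)}.
\end{equation}

An index of weight less than $M/(2\nu)$ has $\tau_1=0$ and $n<M/(2\nu)$. The number of such indices is at most $M/2+\nu\leqslant3M/4$. Hence $\omega(\mathcal S)\geqslant M^2/(8\nu)$ whenever $|\mathcal S|=M$. It follows that
\[ \sum_{|\mathcal S|=M}\rho^{\omega(\mathcal S)}\leqslant\rho^{M^2/(16\nu)}\sum_{|\mathcal S|=M}\rho^{\omega(\mathcal S)/2}\leqslant\rho^{M^2/(16\nu)}\left(\frac{\mu}{1-\sqrt\rho}\right)^M. \]
Since $\mu\leqslant M$, inserting this in \eqref{CB} proves the lemma with $c=\frac1{16}\log(1/\rho)$.
\end{proof}

\section{Choice of parameters and proofs of the theorems}\label{Proofs}

\begin{proposition}\label{FinalProp}
There is a constant $C_1\geqslant1$ such that, if \eqref{enough} and \eqref{close} hold and $N\geqslant4$, then
\begin{equation}\label{final}
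NL\leqslant C_1\big(Nh+LH+Th+T\log T\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $M/\nu\geqslant N\geqslant4$, so Lemma \ref{LemmaAna} applies. Compare it with Lemma \ref{LemmaAri} and divide by $M$. Then use \eqref{ratio} and the bound $\log M\leqslant\log N+m\log(L+1)\leqslant C(N+L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $B\geqslant3$ be a large number, to be fixed in terms of the data of the theorem. The constants $C$ below do not depend on $B$. Put $E=h+\log H$ and
\[ L=\lceil4C_1h\rceil,\qquad D=\left\lceil\frac{B\mu E}{L}\right\rceil,\qquad N=\lceil B^2H\rceil,\qquad T=\left\lceil\frac{3\mu N}{D}\right\rceil. \]
Since $L\leqslant\mu\leqslant Ch^{m-1}$, we have $D\leqslant CBh^{m-2}E$. The assumption $H\geqslant h^{2m}$ gives
\[ \mu(D+d)\leqslant CBh^{2m-3}(h+\log H)\leqslant CBH\leqslant N \]
when $B$ is large. Hence $DT\geqslant3\mu N>\mu N+\mu^2(D+d)$, which is \eqref{enough}.

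We also have $D\leqslant N$, so
\[ T\leqslant\frac{4\mu N}{D}\leqslant\frac{4NL}{BE},\qquad h+\log T\leqslant h+\log(4\mu N)\leqslant CE\log B. \]
Thus $T(h+\log T)\leqslant CNL(\log B)/B$. We now fix $B$ so large that the inequalities above hold and
\[ C_1T(h+\log T)\leqslant\frac{NL}{4},\qquad C_1LH\leqslant\frac{NL}{4}. \]
By the choice of $L$, we have $C_1Nh\leqslant NL/4$ as well. Therefore \eqref{final} is false for these parameters.

By \eqref{ratio}, $M/\nu\leqslant CB^2hH$. So we can choose $C_0$, independent of $h$ and $H$, such that
\[ e^{-C_0hH}\leqslant\rho^{M/\nu}\qquad\text{and}\qquad D\leqslant C_0h^{m-2}E. \]
Then \eqref{small} implies \eqref{close}. If there were $D$ distinct points as in the theorem, Proposition \ref{FinalProp} would give \eqref{final}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EulerThm}]
Euler's series converges for $|z|_p<p^{1/(p-1)}$ and is a solution of
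\begin{equation}\label{EulerODE}
z^2y'=(1-z)y-1.
\end{equation}
We apply Theorem \ref{MainThm} with $K=\mathbb Q$, $m=2$, $r=1$ and $F=\tr\,(1,\mathcal E)$. The point $x=0$ is counted among the exceptions.

We first check genericity. The only solution of \eqref{EulerODE} in $\mathbb Q((z))$ is $\mathcal E$, as one sees by comparing coefficients. It is not a rational function, since it diverges in $\mathbb C$. So \eqref{EulerODE} has no solution algebraic over $\mathbb Q(z)$, because the mean of its conjugates would be a rational solution. The dual system is
\[ z^2\lambda_1'=\lambda_2,\qquad z^2\lambda_2'=-(1-z)\lambda_2, \]
and if $\lambda_2\neq0$, then $y=-\lambda_1/\lambda_2$ satisfies \eqref{EulerODE}. Hence $(x,\xi)$ is generic whenever $x\neq0$ and $\xi=(-a,b)$ for a reduced fraction $a/b$. For such $\xi$ we have $\|\xi\|=1$ and $\hgt(\xi)=\log\mathsf H(a/b)$.

Put $h=\log X$. Part (1) follows by taking $H=\max(e^Y,h^4)$, for which $h+\log H=O(Y)$.

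For part (2), put $H_k=2^kh^4$ for $0\leqslant k\leqslant2Y+1$. For each $k$, Theorem \ref{MainThm} with $H=H_k$ gives $O(Y)$ exceptional points, so there are $O(Y^2)$ in all. Let $x$ be any other point, and let $\log\mathsf H(a/b)\leqslant e^Y$. The least $k$ with $H_k\geqslant\log\mathsf H(a/b)$ lies in our range, and it satisfies $H_k\leqslant2\max(\log\mathsf H(a/b),h^4)$. Therefore
\[ |b\,\mathcal E(x)-a|_p>e^{-C_0hH_k}\geqslant\max\big(\mathsf H(a/b),e^{h^4}\big)^{-2C_0h}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{BesselThm}]
The vector $F=\tr\,(f,\theta f,\ldots,\theta^{m-1}f)$ satisfies a system \eqref{system} whose only singular point in the open disc of convergence is $0$. A nonzero solution vector does not vanish at an ordinary point, and $f(0)=1$. So the components of $F$ have no common zero in that disc.

In case (1) the equation is $\theta^mf=zf$. By a theorem of Katz \cite{Ka87}, its differential Galois group is $\mathrm{SL}_m$ for odd $m$ and $\mathrm{Sp}_m$ for even $m$. In case (2) the equation is irreducible, because $\alpha\notin\mathbb Z$, and its local monodromy at $0$ is unipotent and nontrivial. So its differential Galois group contains $\mathrm{SL}_2$.

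In both cases every pair is generic. An exact relation satisfies \eqref{small}. We apply Theorem \ref{MainThm} with $H$ replaced by $\max(H,h^{2m})$, which changes $h+\log H$ by a bounded factor.
\end{proof}

\section{Remarks on the factorial obstruction}\label{Remarks}

A bound in Theorem \ref{MainThm} that was independent of $H$, and still polynomial in $h$, would show that $\mathcal E(x)$ is irrational in $\mathbb Q_p$ for almost all integers $x$. Our proof does not give such a bound, and the loss occurs at one place.

The term $LH$ in \eqref{final} forces $N\gg H$, and \eqref{enough} forces $T\geqslant\mu N/D$. For fixed points $x_1,\ldots,x_D$, the parameter $T$ therefore grows with $H$. The term $T\log T$ in \eqref{final} then exceeds the analytic gain $NL$ unless $D\gg\log H$. This term comes from the factor $|T!|_w^{-1}$ in Proposition \ref{JetProp}. It cannot be removed from that proposition for Euler's series, because the second component of $\lambda_{x,\xi}$ is a constant multiple of $z\exp(1/z-1/x)$, whose Taylor coefficients at $x$ have factorial denominators.

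Thus our results leave open the possibility that all of $\mathcal E(1),\mathcal E(2),\ldots$ are rational in $\mathbb Q_p$. Theorem \ref{EulerThm} shows that in this case
\[ \max_{1\leqslant x\leqslant X}\mathsf H(\mathcal E(x))>\exp\exp(c_pX) \]
for some constant $c_p>0$ and all large $X$.

\end{document}
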